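\documentclass[3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{bm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{{\bm M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\sub}[1]{\langle#1\rangle}
\newcommand{\llrr}[1]{\llbracket #1 \rrbracket}
\newcommand{\MISL}{\mathsf{MISL}}
\newcommand{\IMR}{\mathsf{IMR}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Arith}{\mathsf{Arith}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Blank}{\mathsf{Blank}}
\newcommand{\At}{\mathsf{At}}

\begin{document}

\begin{frontmatter}

\title{A first-order approach towards the undecidability of iterative substitutions}
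\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modal iterative substitution logic $\MISL$ can reset the truth set of a propositional letter any finite number of times. Tu, Ghosh, Liu and Li proved that its satisfiability problem is $\Sigma^1_1$-complete, using the corresponding theorem of Miller and Moss on iterated relativization. We give a short proof from the definition of $\Sigma^1_1$. The lower bound rests on the observation that the iteration of $x:=\Diamond x$ is a quantifier over the natural numbers. It needs no tiling problem, and no formula has to describe the shape of a model. The upper bound is a single structural induction, without normal forms, renaming of variables or ordinals. The same translation shows that the logic lacks the finite model property and is undecidable on finite trees.
\end{abstract}

\begin{keyword}
Iterative substitutions \sep modal logic \sep arithmetic \sep satisfiability problem \sep analytical hierarchy
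\end{keyword}

\end{frontmatter}

\section{Iterative substitutions as quantifiers}\label{sec:intro}

A substitution $p:=\psi$ changes a Kripke model by making $p$ true exactly where $\psi$ was true. The logic $\MISL$, studied by Tu, Ghosh, Liu and Li \cite{TGLL} following a proposal of van Benthem, has modalities for performing a substitution once and for performing it finitely often. The central complexity result of \cite{TGLL}, Theorem 6.4 there, is that satisfiability in $\MISL$ is $\Sigma^1_1$-complete. The purpose of this article is to give a simpler proof. Let us begin with an example that contains the main idea.

\vspace{2mm}

{\bf Scenario: storing a relation in a tree}\; Fix a letter $\zero$, and let the formula $\Diamond^n\zero$ stand for the number $n$. The tree in \Cref{fig:tree} stores the relation $P=\{(1,0),(0,2)\}$, with one child of the root for each pair. To ask whether $P(m,n)$ holds, we evaluate at the root the formula
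\[
\Diamond\big(\Diamond(P_1\land\Diamond^m\zero)\land\Diamond(P_2\land\Diamond^n\zero)\big).
\]
Now, if we perform $x:=\zero$ and then repeat $x:=\Diamond x$, the letter $x$ stands successively for $0,1,2,\dots$, while the stored relation is untouched. So the sentence $\forall x\exists y\,P(x,y)$ is expressed by
\[
[x:=\zero;(x:=\Diamond x)^*]\,\sub{y:=\zero;(y:=\Diamond y)^*}\,\Diamond\big(\Diamond(P_1\land x)\land\Diamond(P_2\land y)\big).
\]
We never have to force a model to look like the picture. In an \emph{arbitrary} pointed model, the first displayed formula defines \emph{some} relation on $\N$, and the second one says of that relation just what it should. Asking for a model therefore amounts to asking for a relation on $\N$ with a given first-order property, and this is what a $\Sigma^1_1$ statement does.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=0pt,minimum size=1.3mm}]
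\node[dot,label=above:{$w$}] (w) at (0,0) {};
\node[dot,label=above left:{$P(1,0)$}] (f) at (-2.8,-.7) {};
\node[dot,label=above right:{$P(0,2)$}] (g) at (2.8,-.7) {};
\node[dot,label=left:{$P_1$}] (f11) at (-3.5,-1.5) {};
\node[dot,label=left:{$\zero$}] (f10) at (-3.5,-2.2) {};
\node[dot,label=right:{$P_2,\zero$}] (f20) at (-2.1,-1.5) {};
\node[dot,label=left:{$P_1,\zero$}] (g10) at (2.1,-1.5) {};
\node[dot,label=right:{$P_2$}] (g22) at (3.5,-1.5) {};
\node[dot] (g21) at (3.5,-2.2) {};
\node[dot,label=right:{$\zero$}] (g20) at (3.5,-2.9) {};
\draw[->] (w) -- (f);     \draw[->] (w) -- (g);
\draw[->] (f) -- (f11);   \draw[->] (f11) -- (f10); \draw[->] (f) -- (f20);
\draw[->] (g) -- (g10);   \draw[->] (g) -- (g22);
\draw[->] (g22) -- (g21); \draw[->] (g21) -- (g20);
\end{tikzpicture}
\caption{A tree storing $P=\{(1,0),(0,2)\}$. The labels $w$, $P(1,0)$ and $P(0,2)$ are names of states; the others are propositional letters.}
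\label{fig:tree}
\end{figure}

\vspace{2mm}

{\bf Related work}\; Our argument owes ideas to the following sources.

\vspace{1.5mm}

\noindent{\em The original proof}\; The lower bound in \cite{TGLL} is obtained by translating the logic $\IMR$ of iterated modal relativization into $\MISL$ and invoking the $\Sigma^1_1$-hardness of $\IMR$ \cite{MM}. The upper bound guesses an evaluation relation on a countable model, a strategy that also comes from \cite{MM}. To make it work, \cite{TGLL} passes to normal and clean formulas, proves by transfinite induction that substitutions can be executed as syntactic replacements, and obtains countable models from infinitary modal logic. We keep the strategy, but record pending substitutions next to the formula instead of executing them. This makes those preparations unnecessary.

\vspace{1.5mm}

\noindent{\em Numbers as lengths of paths}\; Miller and Moss \cite{MM} prove the hardness of $\IMR$ by reduction from the recurring domino problem, whose hardness is in turn a theorem of Harel \cite{Harel}. The idea of recording coordinates as lengths of paths, and of running through them with an iterated operator, is already in their work, which is the closest to ours. Also, Dawar, Gr\"adel and Kreutzer \cite{DGK} interpret arithmetic in modal logic with inflationary fixed points, coding numbers by heights in trees. What we add is a compositional translation into $\MISL$ that is correct in every model. It replaces the whole passage through dominoes and $\IMR$.

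\vspace{1.5mm}

\noindent{\em Free predicates}\; Our clause for atomic formulas is a variant of Kripke's simulation of $P(x,y)$ by $\Diamond(P_1(x)\land P_2(y))$ in quantified modal logic \cite{Kripke}. It is well known that weak arithmetics become $\Sigma^1_1$-hard for satisfiability when uninterpreted predicates are added; see, e.g., \cite{Halpern}. The easy case that we need is proved below.

\vspace{2mm}

The article has the following parts:
\begin{itemize}
\item \Cref{sec:logic} recalls $\MISL$ and fixes conventions.
\item \Cref{sec:translation} translates first-order logic over $\N$ into $\MISL$.
\item \Cref{sec:complete} proves $\Sigma^1_1$-completeness, and \Cref{sec:trees} derives undecidability on finite trees.
\item \Cref{sec:conclusion} sums up.
\end{itemize}

\section{The logic of iterative substitutions}\label{sec:logic}

We use the language and semantics of \cite{TGLL}, with a single accessibility relation.

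\begin{definition}[Language]
Given a countably infinite set ${\bf P}$ of letters $p$, the formulas of $\MISL$ are
\[
\varphi::=p\mid\neg\varphi\mid\varphi\land\varphi\mid\Diamond\varphi\mid\sub{p:=\varphi}\varphi\mid\sub{(p:=\varphi)^*}\varphi .
\]
A \emph{substitution} is an expression $\sigma$ of the form $p:=\psi$. Square brackets denote dual operators, and $\sub{\sigma;\tau^*}\varphi$ abbreviates $\sub{\sigma}\sub{\tau^*}\varphi$.
\end{definition}

\begin{definition}[Semantics]
A \emph{model} $\M=(W,R,V)$ consists of a \emph{frame} $(W,R)$, where $W\neq\emptyset$ and $R\subseteq W^2$, and a valuation $V:{\bf P}\to 2^W$. Letters, Boolean connectives and $\Diamond$ have their usual meaning, and $\llrr{\varphi}^{\M}$ is the set of states at which $\varphi$ is true. If $\sigma$ is $p:=\psi$, then $\M|_\sigma$ results from $\M$ by changing $V(p)$ to $\llrr{\psi}^{\M}$, and $\M|_{\sigma^n}$ results from $n$ successive applications of this operation. The remaining clauses are
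\[
\llrr{\sub{\sigma}\varphi}^{\M}=\llrr{\varphi}^{\M|_\sigma},\qquad
\llrr{\sub{\sigma^*}\varphi}^{\M}=\bigcup_{n\in\N}\llrr{\varphi}^{\M|_{\sigma^n}}.
\]
A formula is \emph{satisfiable} if it is true at some state of some model.
\end{definition}

{\bf Conventions}\; We write $S$ for the successor function on $\N=\{0,1,\dots\}$. A set $A\subseteq\N$ is $\Sigma^1_1$ if there is a first-order formula $\beta(x)$ of arithmetic, with additional relation symbols $X_1,\dots,X_r$, such that
\begin{equation}\label{eq:sigma}
n\in A\quad\text{iff}\quad(\N,0,S,+,\cdot,X_1,\dots,X_r)\vDash\beta(n)\ \text{ for some relations } X_1,\dots,X_r \text{ on }\N .
\end{equation}
Finite objects are identified with their codes, and hardness refers to computable many-one reductions. The only outside fact used for the main theorem is that computably enumerable relations are first-order definable in arithmetic \cite{Rogers}. In particular, the halting problem is $\Sigma^1_1$, so every $\Sigma^1_1$-hard problem is undecidable.

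\section{On the relation between \texorpdfstring{$\MISL$}{MISL} and first-order logic over the natural numbers}\label{sec:translation}

Fix finitely many relation symbols $P$ of positive arities. We consider the first-order language, without equality, given by
\[
t::=0\mid x\mid St,\qquad \alpha::=P(t_1,\dots,t_k)\mid\neg\alpha\mid\alpha\land\alpha\mid\exists x\,\alpha .
\]
An \emph{$\omega$-structure} has domain $\N$, gives $0$ and $S$ their standard meaning, and interprets the relation symbols arbitrarily.

We regard the first-order variables as propositional letters. In addition we reserve a letter $\zero$ and, for each $k$-ary symbol $P$, letters $P_1,\dots,P_k$. All these letters are distinct.

\begin{definition}[Translation]\label{def:T}
The translation $T$ commutes with $\neg$ and $\land$, and
\begin{gather*}
T(0):=\zero,\qquad T(x):=x,\qquad T(St):=\Diamond T(t),\\
T(P(t_1,\dots,t_k)):=\Diamond\bigwedge_{i=1}^k\Diamond\big(P_i\land T(t_i)\big),\qquad
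T(\exists x\,\alpha):=\sub{x:=\zero;(x:=\Diamond x)^*}T(\alpha).
\end{gather*}
\end{definition}

\begin{theorem}\label{thm:translation}
A sentence $\alpha$ is true in some $\omega$-structure if and only if $T(\alpha)$ is satisfiable.
\end{theorem}

To prove this, we associate with any model $\M$ and state $w$ the $\omega$-structure $\fN(\M,w)$ in which
\begin{equation}\label{eq:read}
P(n_1,\dots,n_k)\ \text{ holds}\quad\text{iff}\quad \M,w\vDash\Diamond\bigwedge_{i=1}^k\Diamond(P_i\land\Diamond^{n_i}\zero).
\end{equation}
The theorem is immediate from the next two lemmas.

\begin{lemma}\label{lem:truth}
For all $\M,w$ and all sentences $\alpha$, we have $\M,w\vDash T(\alpha)$ iff $\fN(\M,w)\vDash\alpha$.
\end{lemma}

\begin{proof}
Put $N_n:=\llrr{\Diamond^n\zero}^{\M}$. For a partial assignment $g$ of numbers to variables, let $\M^g$ be $\M$ with the truth set of each $x$ in the domain of $g$ changed to $N_{g(x)}$. We show by induction on formulas $\alpha$ that, for every $g$ defined on the free variables of $\alpha$,
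\[
\M^g,w\vDash T(\alpha)\quad\text{iff}\quad\fN(\M,w),g\vDash\alpha .
\]
The empty assignment then gives the lemma. The Boolean cases are immediate.

\vspace{1.5mm}

(1). Let $\alpha$ be $P(t_1,\dots,t_k)$, and let $n_i$ be the value of $t_i$ under $g$. The formula $T(t_i)$ is $\Diamond^m\zero$ or $\Diamond^m x$, according as $t_i$ is $S^m0$ or $S^mx$. In either case its truth set in $\M^g$ is $N_{n_i}$. As the letters $P_i$ have the same truth sets in $\M^g$ and $\M$, the claim is \eqref{eq:read}.

\vspace{1.5mm}

(2). Let $\alpha$ be $\exists x\,\beta$. The substitution $x:=\zero$ turns $\M^g$ into $\M^{g[x\mapsto0]}$, and $x:=\Diamond x$ turns $\M^{g[x\mapsto n]}$ into $\M^{g[x\mapsto n+1]}$. Hence $\M^g,w\vDash T(\alpha)$ iff $\M^{g[x\mapsto n]},w\vDash T(\beta)$ for some $n\in\N$. Now apply the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:tree}
Every $\omega$-structure $\fN$ equals $\fN(\M,w)$ for some tree model $\M$ with root $w$. If all relations of $\fN$ are finite, then $\M$ can be taken finite.
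\end{lemma}

\begin{proof}
Give $w$ one child for each fact $P(n_1,\dots,n_k)$ that holds in $\fN$. Let this child have $k$ children of its own, the $i$-th of which begins a path with $n_i$ edges. Make $P_i$ true at the first state of that path and $\zero$ true at its last state, and make no other letters true (\Cref{fig:tree}). The first state of a path with $n$ edges satisfies $\Diamond^m\zero$ iff $m=n$. So a child of $w$ satisfies $\bigwedge_i\Diamond(P_i\land\Diamond^{m_i}\zero)$ iff it is the child for the fact $P(m_1,\dots,m_k)$. By \eqref{eq:read}, $\fN(\M,w)=\fN$. Each fact contributes finitely many states.
\end{proof}

\section{Undecidability of \texorpdfstring{$\MISL$}{MISL}}\label{sec:undecidability}

\subsection{The satisfiability problem is \texorpdfstring{$\Sigma^1_1$}{Sigma-1-1}-complete}\label{sec:complete}

\begin{theorem}[Main theorem]\label{thm:main}
The set of satisfiable $\MISL$-formulas is $\Sigma^1_1$-complete, and hence undecidable.
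\end{theorem}

We prove the two bounds in turn. For the lower one, it only remains to supply equality, addition and multiplication.

\begin{lemma}[Lower bound]\label{lem:lower}
Every $\Sigma^1_1$ set reduces to satisfiability in $\MISL$.
\end{lemma}

\begin{proof}
Let $\Arith$ be the universal closure of the conjunction of the following formulas:
\begin{gather*}
\Eq(0,0),\qquad\neg\Eq(Sx,0),\qquad\neg\Eq(0,Sy),\qquad\Eq(Sx,Sy)\leftrightarrow\Eq(x,y),\\
\Add(x,0,z)\leftrightarrow\Eq(x,z),\qquad\Add(x,Sy,z)\leftrightarrow\exists u\,(\Add(x,y,u)\land\Eq(Su,z)),\\
\Mul(x,0,z)\leftrightarrow\Eq(0,z),\qquad\Mul(x,Sy,z)\leftrightarrow\exists u\,(\Mul(x,y,u)\land\Add(u,x,z)).
\end{gather*}
By induction on the second argument, one line at a time, an $\omega$-structure satisfies $\Arith$ iff it interprets $\Eq$, $\Add$ and $\Mul$ as equality and the graphs of $+$ and $\cdot$.

Let $A$ and $\beta$ be as in \eqref{eq:sigma}. Naming the values of subterms by quantified variables, rewrite $\beta(x)$ as a formula $\beta'(x)$ that uses $\Eq,\Add,\Mul$ in place of $=,+,\cdot$. Then $n\in A$ iff $\Arith\land\beta'(S^n0)$ is true in some $\omega$-structure. By \Cref{thm:translation}, this holds iff $T(\Arith\land\beta'(S^n0))$ is satisfiable, and this formula is computable from $n$.
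\end{proof}

For the upper bound, we guess the truth set of every formula after every finite sequence of substitutions. Call such a sequence a \emph{history}. We write $\epsilon$ for the empty history, and $h\sigma^n$ for $h$ followed by $n$ copies of $\sigma$.

\begin{definition}[Evaluation table]\label{def:table}
A \emph{table} on a frame $(W,R)$ assigns a set $E(h,\varphi)\subseteq W$ to each history $h$ and formula $\varphi$, in such a way that the following always hold, where $\sigma$ is $p:=\psi$ and $q$ is a letter other than $p$:
\begin{gather}
E(h\sigma,p)=E(h,\psi),\qquad E(h\sigma,q)=E(h,q),\tag{E1}\\
E(h,\neg\varphi)=W\setminus E(h,\varphi),\qquad E(h,\varphi\land\chi)=E(h,\varphi)\cap E(h,\chi),\tag{E2}\\
E(h,\Diamond\varphi)=\{u\in W: Ruv\text{ for some }v\in E(h,\varphi)\},\tag{E3}\\
E(h,\sub{\sigma}\varphi)=E(h\sigma,\varphi),\qquad E(h,\sub{\sigma^*}\varphi)=\textstyle\bigcup_{n\in\N}E(h\sigma^n,\varphi).\tag{E4}
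\end{gather}
\end{definition}

\begin{lemma}[Upper bound]\label{lem:upper}
A formula $\varphi_0$ is satisfiable iff there is a table $E$ on a frame $(W,R)$ with $W\subseteq\N$ and $E(\epsilon,\varphi_0)\neq\emptyset$. Consequently, satisfiability in $\MISL$ is $\Sigma^1_1$.
\end{lemma}

\begin{proof}
(1). Suppose that $\M,w\vDash\varphi_0$, where $\M=(W,R,V)$. Let $E(h,\varphi)$ be the truth set of $\varphi$ after the substitutions in $h$ have been applied to $\M$ from left to right. By the semantics, $E$ is a table. Whenever $u\in E(h,\Diamond\varphi)$, choose a successor $f_{h,\varphi}(u)\in E(h,\varphi)$ of $u$. There are countably many partial functions $f_{h,\varphi}$, so the closure $U$ of $\{w\}$ under them is countable. The sets $E(h,\varphi)\cap U$ form a table on $(U,R\cap U^2)$: condition (E3) is preserved by the choice of $U$, and the other conditions concern one state at a time. Finally, $w\in E(\epsilon,\varphi_0)\cap U$, and we may identify $U$ with a subset of $\N$.

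\vspace{1.5mm}

(2). Conversely, let $E$ be a table on $(W,R)$. Let $\M_h$ be the model on this frame in which each letter $q$ has truth set $E(h,q)$. We show by induction on the structure of $\varphi$ that
\[
E(h,\varphi)=\llrr{\varphi}^{\M_h}\quad\text{for all histories }h.
\]
For letters this is the definition of $\M_h$, and for $\neg,\land,\Diamond$ it follows from (E2) and (E3). Let $\varphi$ be $\sub{\sigma}\chi$ or $\sub{\sigma^*}\chi$, where $\sigma$ is $p:=\psi$. By (E1) and the induction hypothesis for $\psi$, we have $\M_{h\sigma}=\M_h|_\sigma$ for every $h$. Hence $\M_{h\sigma^n}=\M_h|_{\sigma^n}$ for all $h$ and $n$. The induction hypothesis for $\chi$ now gives $E(h\sigma^n,\chi)=\llrr{\chi}^{\M_h|_{\sigma^n}}$, and (E4) completes the step. In particular, if $E(\epsilon,\varphi_0)\neq\emptyset$, then $\varphi_0$ is true somewhere in $\M_\epsilon$.

\vspace{1.5mm}

(3). Regard $E$ as the ternary relation $\{(h,\varphi,u):u\in E(h,\varphi)\}$ on $\N$. The conditions of \Cref{def:table} and the condition $E(\epsilon,\varphi_0)\neq\emptyset$ involve only $W,R,E$, quantifiers over numbers, and computable operations on codes. So the criterion just proved has the form \eqref{eq:sigma}.
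\end{proof}

Lemmas \ref{lem:lower} and \ref{lem:upper} together prove \Cref{thm:main}. We also recover \cite[Proposition 6.3]{TGLL}:

\begin{corollary}
The formula $T(\Arith)$ is satisfiable, but has no finite model.
\end{corollary}

\begin{proof}
It is satisfiable by \Cref{thm:translation}. In a finite model $\M$, the formulas $\Diamond^m\zero$ and $\Diamond^n\zero$ have the same truth set for some $m\neq n$. By \eqref{eq:read}, $\Eq(m,n)$ and $\Eq(n,n)$ then have the same truth value in every $\fN(\M,w)$. So $\Arith$ fails there, and Lemma \ref{lem:truth} applies.
\end{proof}

\subsection{Finite tree models}\label{sec:trees}

This part is not needed for the main theorem. It shows that the same translation gives the other undecidability result of \cite{TGLL}, Theorem 6.13 there.

An instance of the \emph{Post correspondence problem} is a list $(u_1,v_1),\dots,(u_m,v_m)$ of pairs of words over $\{a,b\}$. A \emph{solution} is a sequence $i_1,\dots,i_l$ with $l\ge1$ and $u_{i_1}\cdots u_{i_l}=v_{i_1}\cdots v_{i_l}$. It is undecidable whether an instance has a solution \cite{Post}.

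\begin{theorem}
From an instance of the Post correspondence problem one can compute an $\MISL$-formula that has a finite tree model iff the instance has a solution. Hence satisfiability on finite trees is undecidable.
\end{theorem}

\begin{proof}
In a finite tree $\M$, the formula $\Diamond^n\zero$ is false everywhere once $n$ exceeds the height, so all relations of $\fN(\M,w)$ are finite. By Lemmas \ref{lem:truth} and \ref{lem:tree}, a formula $T(\alpha)$ therefore has a finite tree model iff $\alpha$ is true in an $\omega$-structure with finite relations. We write down a suitable $\alpha$.

Use $a,b$ as unary relation symbols, and let $C$ be binary. For a word $s=s_0\cdots s_{k-1}$, let $\At_s(x)$ be $\bigwedge_{j<k}s_j(S^jx)$, which says that $s$ is written from position $x$ on. Put
\begin{align*}
\Blank(x)&:=\neg a(x)\land\neg b(x),\\
\Step(x,y)&:=\bigvee_{i=1}^m\big(\At_{u_i}(x)\land\At_{v_i}(y)\land C(S^{|u_i|}x,S^{|v_i|}y)\big),\\
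\alpha&:=\forall x\,\neg(a(x)\land b(x))\land\Step(0,0)\land\forall x\forall y\,\big(C(x,y)\to\Step(x,y)\lor(\Blank(x)\land\Blank(y))\big).
\end{align*}

(1). Given a solution, let $a$ and $b$ hold at the positions of these letters in $u_{i_1}\cdots u_{i_l}$, counted from $0$. Let $C$ consist of the pairs $(|u_{i_1}\cdots u_{i_j}|,|v_{i_1}\cdots v_{i_j}|)$ for $1\le j\le l$. Then $\Step$ holds at $(0,0)$ and at the pairs with $j<l$, while both positions are blank for $j=l$. So $\alpha$ is true.

\vspace{1.5mm}

(2). Suppose that $\alpha$ is true and $C$ is finite. We may assume that no pair $(u_i,v_i)$ consists of two empty words, since such a pair is itself a solution. Starting from $(0,0)$, follow $\Step$ for as long as it holds. This yields indices $i_1,i_2,\dots$ and pairs in $C$ whose coordinate sums strictly increase. So after some $l\ge1$ steps we reach a pair $(x,y)\in C$ at which $\Step$ fails, and then $x$ and $y$ are blank. The word $u_{i_1}\cdots u_{i_l}$ is written on the positions below $x$, and $v_{i_1}\cdots v_{i_l}$ on the positions below $y$. Thus $x$ and $y$ both equal the least blank position. As no position carries two letters, the two words are equal.
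\end{proof}

\section{Conclusion}\label{sec:conclusion}

{\bf Summary}\; Every pointed model determines an $\omega$-structure, every $\omega$-structure comes from a tree, and iterative substitutions quantify over its elements. These three facts give the $\Sigma^1_1$-hardness of $\MISL$ and its undecidability on finite trees. They also show that hardness already holds on tree models for formulas whose only substitutions are $x:=\zero$ and the iteration of $x:=\Diamond x$. The matching upper bound follows by indexing truth sets with histories.

\vspace{3mm}

{\bf Further directions}\; We have not tried to economize on letters. The translation uses one iterated letter for each first-order variable, and it would be interesting to classify the fragments in which only one letter may be iterated, or only one iteration operator may occur.

\begin{thebibliography}{9}

\bibitem{TGLL}
Y.~Tu, S.~Ghosh, F.~Liu, D.~Li, A modal approach towards substitutions, arXiv:2507.12320 (2025).

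\bibitem{MM}
J.~S.~Miller, L.~S.~Moss, The undecidability of iterated modal relativization, Studia Logica 79 (2005) 373--407.

\bibitem{Harel}
D.~Harel, Recurring dominoes: making the highly undecidable highly understandable, Annals of Discrete Mathematics 24 (1985) 51--71.

\bibitem{DGK}
A.~Dawar, E.~Gr\"adel, S.~Kreutzer, Inflationary fixed points in modal logic, ACM Transactions on Computational Logic 5 (2004) 282--315.

\bibitem{Kripke}
S.~A.~Kripke, The undecidability of monadic modal quantification theory, Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik 8 (1962) 113--116.

\bibitem{Halpern}
J.~Y.~Halpern, Presburger arithmetic with unary predicates is $\Pi^1_1$ complete, Journal of Symbolic Logic 56 (1991) 637--642.

\bibitem{Rogers}
H.~Rogers, Jr., Theory of Recursive Functions and Effective Computability, McGraw-Hill, 1967.

\bibitem{Post}
E.~L.~Post, A variant of a recursively unsolvable problem, Bulletin of the American Mathematical Society 52 (1946) 264--268.

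\end{thebibliography}

\end{document}
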